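\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{egs}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Translation Groupoids and the Oka Principle for Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Oka--Grauert principle for principal bundles on complex orbifolds with Stein orbit space. The orbifolds may be ineffective or singular, and their isotropy groups may have unbounded order. It follows that such an orbifold is a holomorphic translation groupoid exactly when it is a topological one. In particular, if its isotropy is bounded, it is the quotient of a Stein space by a general linear group. As applications, we identify holomorphic and topological orbifold $K$-theory, and represent torsion Brauer classes by holomorphic Azumaya algebras of the least rank that topology allows.
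\end{abstract}

\maketitle

\section{Introduction}

An orbifold is assembled from local actions of finite groups, while equivariant geometry deals with one group acting on one space. An orbifold is called representable when it comes from a single action. Pronk and Scull \cite{PS} showed that the maps between representable orbifolds can also be described by group actions, and used this to turn equivariant cohomology theories into orbifold invariants. Representability was then a conjecture, with partial results due to Henriques and Metzler \cite{HM}. Pardon \cite{Pa} has since proved it under bounds on the dimension and the isotropy. Becerra and Lupercio \cite{BL} gave a second proof in the smooth case, with an explicit group.

The goal of this paper is to obtain holomorphic representations. Both proofs just mentioned build a continuous vector bundle on which the isotropy groups act faithfully, one cell at a time, and this gives no control over complex structures. Pardon points out the difficulty of deciding whether his bundles are analytic or algebraic, and the holomorphic realization problem is raised again at the end of the introduction to \cite{BL}.

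We solve this problem when the orbit space is Stein. On such an orbifold, every continuous principal bundle with complex Lie structure group has a holomorphic structure, unique up to isomorphism. A topological representation by $U(N)$ therefore gives a holomorphic representation by $\GL_N(\C)$, with the same $N$, and the space being acted on turns out to be Stein.

For Stein spaces without isotropy, the Oka principle is due to Grauert \cite{Gr}. The closest earlier results are the equivariant Oka principle of Heinzner and Kutzschebauch \cite{HK} and its parametric form, due to Kutzschebauch, L\'arusson and Schwarz \cite{KLS}. They concern a Stein space with a given reductive group action. Applying them to an orbifold thus requires the holomorphic representation that we are trying to construct. We avoid this circle by an induction which proves representability and the Oka principle together. We cut the orbit space along boxes, as in Cartan's proof of Grauert's theorem \cite{Ca}. A holomorphic representation near each box of dimension $e-1$ makes the equivariant theorem available there, and this lets us glue holomorphic structures over boxes of dimension $e$. Applied to Pardon's bundle, the gluing produces holomorphic representations near the boxes of dimension $e$.

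On the algebraic side, smooth separated Deligne--Mumford stacks over $\C$ with quasi-projective coarse space are known to be quotient stacks, by work of Kresch and Vistoli \cite{KV} and a theorem of Gabber \cite{dJ}. Our orbifolds need not be algebraic or have finite topological type. We should also say plainly that we fall short of the general holomorphic problem. The Stein hypothesis is used throughout, and we do not decide whether compact K\"ahler orbifolds are holomorphically representable.

Section \ref{S:back} fixes the language and states the results that we quote. Section \ref{S:results} states the main theorems. Sections \ref{S:K} and \ref{S:Br} apply them to $K$-theory and to Brauer groups. The deferred proofs occupy Sections \ref{S:frames}, \ref{S:main} and \ref{S:more}.

\section{Background: Complex Orbifolds and Their Bundles}\label{S:back}

All complex spaces are reduced, Hausdorff, second countable and of finite dimension.

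\subsection{Complex orbifold groupoids}

\begin{defn}
A \emph{complex orbifold groupoid} $\G$ consists of complex spaces $G_0$ and $G_1$ of objects and arrows, with holomorphic structure maps, such that the source map $s$ is locally biholomorphic and $(s,t)\colon G_1\to G_0\times G_0$ is proper. It is \emph{smooth} if $G_0$ is a manifold.
\end{defn}

The isotropy group $\Gamma_x$ of $x\in G_0$ is finite. There are arbitrarily small neighbourhoods $V$ of $x$, called \emph{charts centred at $x$}, with $\G|_V\cong\Gamma_x\ltimes V$. We do not require $\Gamma_x$ to act effectively. The quotients $V/\Gamma_x$ make the orbit space $X$ a complex space, and we write $\pi\colon G_0\to X$ for the projection. Two groupoids represent the same orbifold when they are Morita equivalent, that is, joined by a span of essential equivalences.

\begin{defn}
The groupoid $\G$ is \emph{Stein} if $X$ is Stein. It has \emph{bounded isotropy} if the orders $|\Gamma_x|$ are bounded.
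\end{defn}

\begin{egs}
\begin{enumerate}
\item If a countable discrete group $D$ acts holomorphically and properly on a complex space $Y$, and $Y/D$ is Stein, then $D\ltimes Y$ is Stein.
\item A gerbe with finite band over a Stein orbifold is Stein, since it has the same orbit space.
\item Every complex orbifold is Stein over each Stein open subset of its orbit space.
\end{enumerate}
\end{egs}

\subsection{Bundles}

Let $L$ be a complex Lie group. A \emph{principal $L$-bundle on $\G$} is a principal right $L$-bundle on $G_0$ with a commuting left action of $\G$. It may be continuous or holomorphic. A \emph{holomorphic structure} on a continuous bundle $P$ is a holomorphic bundle $Q$ together with a continuous isomorphism $Q\to P$. Homotopies of isomorphisms are always taken through isomorphisms of bundles on $\G$. Bundles can be glued over open covers of $X$, and they correspond under Morita equivalence.

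A vector bundle $E$ of constant rank is \emph{faithful} if each $\Gamma_x$ acts faithfully on $E_x$. It is \emph{regular} if each $E_x$ is a positive multiple of the regular representation. For holomorphic $E$, the invariant sections form a coherent sheaf $\pi_*E$ on $X$. Averaging over $\Gamma_x$, followed by Cartan's Theorem A, gives:
\begin{equation}\label{eq:A}
\text{if $\G$ is Stein, then }H^0(X,\pi_*E)\longrightarrow (E_x)^{\Gamma_x}\text{ is onto.}
\end{equation}

\subsection{Results that we use}

Besides the basic theory of Stein spaces \cite{GR}, we use three theorems.

\begin{thm}[Narasimhan \cite{Na}]\label{T:Na}
A Stein space admits a proper injective holomorphic map to some $\C^m$.
\end{thm}

\begin{thm}[Pardon {\cite[Theorem 1.1]{Pa}}]\label{T:Pa}
An orbispace whose orbit space is paracompact of dimension at most $d$, and whose isotropy groups have order at most $B$, carries a continuous regular vector bundle. Its rank can be chosen to depend only on $d$ and $B$.
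\end{thm}

\begin{thm}[\cite{HK}, {\cite[Main Theorem]{KLS}}]\label{T:KLS}
Let $K$ be a compact Lie group whose complexification acts holomorphically on a Stein space $M$. Let $P$ and $P'$ be $K^{\C}$-equivariant holomorphic principal $L$-bundles on $M$. Then the inclusion of the space of $K$-equivariant holomorphic isomorphisms $P\to P'$ into the space of $K$-equivariant continuous ones is a weak homotopy equivalence, for the compact-open topologies.
\end{thm}

The theorem in \cite{KLS} is stated for sections of homogeneous $K$-bundles. We apply it to the bundle of fibrewise isomorphisms from $P$ to $P'$, and use only the resulting bijection on path components.

\section{Statement of Results: \\ Representing Stein Orbifolds by Translation Groupoids}\label{S:results}

The first theorem assumes no bound on the isotropy and no representation.

\begin{thm}\label{T:oka}
Let $\G$ be a Stein orbifold groupoid and let $L$ be a complex Lie group.
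\begin{enumerate}
\item Every continuous principal $L$-bundle on $\G$ has a holomorphic structure.
\item Two holomorphic principal $L$-bundles on $\G$ which are continuously isomorphic are holomorphically isomorphic.
\end{enumerate}
\end{thm}

Part (1) is proved in Section \ref{S:main} and part (2) in Section \ref{S:more}. For $\G=D\ltimes Y$, the theorem is an equivariant Oka principle for proper actions of infinite discrete groups with Stein quotient.

To pass from bundles to translation groupoids we use frames. The construction is classical. What we need in addition is that it preserves the Stein property.

\begin{prop}\label{P:frames}
Let $E$ be a faithful holomorphic vector bundle of rank $N$ on a Stein orbifold groupoid $\G$. The orbit space $M$ of $\G$ acting on the frames of $E$ is a Stein space, and $\G$ is holomorphically Morita equivalent to $\GL_N(\C)\ltimes M$. If $\G$ is smooth, then $M$ is a manifold.
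\end{prop}

We call $M$ the \emph{frame space} of $E$. The proof is in Section \ref{S:frames}.

\begin{thm}\label{T:rep}
For a Stein orbifold groupoid $\G$ and $N\geq1$, the following are equivalent.
\begin{enumerate}
\item As a topological groupoid, $\G$ is Morita equivalent to $U(N)\ltimes Y$ for some space $Y$.
\item $\G$ has a faithful continuous vector bundle of rank $N$.
\item $\G$ has a faithful holomorphic vector bundle of rank $N$.
\item $\G$ is holomorphically Morita equivalent to $\GL_N(\C)\ltimes M$ for some Stein space $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Given (1) or (4), the standard representation $\C^N$ defines a faithful bundle on the translation groupoid, and hence on $\G$. This gives (2) or (3) respectively. Given (2), choose an invariant Hermitian metric and let $Y$ be the orbit space of $\G$ acting on unitary frames; this gives (1). Theorem \ref{T:oka}(1) with $L=\GL_N(\C)$ shows that (2) implies (3), and the converse is clear. Finally, (3) implies (4) by Proposition \ref{P:frames}.
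\end{proof}

\begin{cor}\label{C:rep}
A Stein orbifold groupoid of dimension $n$ with isotropy orders at most $B$ has a regular holomorphic vector bundle. It is therefore represented by $\GL_N(\C)\ltimes M$, where $M$ is Stein and $N$ depends only on $n$ and $B$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:oka}(1) to the bundle of Theorem \ref{T:Pa}, with $d=2n$. A continuous isomorphism preserves the isotropy representations. Now use Proposition \ref{P:frames}.
\end{proof}

For smooth $\G$ one may take the explicit rank $N=R(2n,B)$ of \cite[Theorem A]{BL}. Some restriction on the isotropy is needed. The disjoint union of the one-object groupoids $(\mathbb Z/2)^k$, $k\geq1$, is Stein and has no faithful bundle.

The description of maps in \cite{PS} also holds in this setting. The span below is the one constructed there, and we add that its middle term is Stein.

\begin{prop}\label{P:maps}
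Let $\G$ and $\G'$ be Stein orbifold groupoids with faithful holomorphic bundles $E$ and $E'$, of ranks $N$ and $N'$ and with frame spaces $M$ and $M'$. Every holomorphic generalized map $\G\to\G'$ is isomorphic to a span of equivariant holomorphic maps
\[
\GL_N(\C)\ltimes M\longleftarrow(\GL_N(\C)\times \GL_{N'}(\C))\ltimes Z\longrightarrow \GL_{N'}(\C)\ltimes M',
\]
where $Z$ is Stein and the left arrow is an essential equivalence.
\end{prop}

This is proved in Section \ref{S:more}.

\section{Orbifold K-Theory}\label{S:K}

Let $K^0(\G)$ be the Grothendieck ring of continuous complex vector bundles of bounded rank on $\G$. On representable orbifolds this is the equivariant $K$-theory shown in \cite{PS} to be an orbifold invariant. Let $K^0_{\mathrm{hol}}(\G)$ be the Grothendieck ring of holomorphic bundles of bounded rank, with one relation for each short exact sequence.

\begin{thm}\label{T:K}
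For every Stein orbifold groupoid, the natural map
\[
K^0_{\mathrm{hol}}(\G)\longrightarrow K^0(\G)
\]
is a ring isomorphism.
\end{thm}

\begin{proof}
Let $E\to F$ be a surjection of holomorphic bundles. By averaging, the map $\pi_*\Hom(F,E)\to\pi_*\Hom(F,F)$ of coherent sheaves is onto. By Theorem B it is onto on global sections, so the surjection splits. Continuous surjections split as well, by means of an invariant metric. Both groups are therefore the group completions of the monoids of isomorphism classes under direct sum. Theorem \ref{T:oka}, applied to each component of $X$, identifies these monoids, and the identification respects tensor products.
\end{proof}

There are also enough holomorphic bundles to generate all coherent sheaves. This is the analytic counterpart of the resolution property.

\begin{prop}
Let $\G$ be Stein with bounded isotropy, and let $E$ be a regular holomorphic bundle. Every coherent sheaf $\mathcal F$ on $\G$ is the sum of the images of the maps $E\to\mathcal F$.
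\end{prop}

\begin{proof}
The sheaf $\pi_*\mathcal Hom(E,\mathcal F)$ is coherent. Averaging and Theorem A show that each $\Gamma_x$-equivariant map $E_x\to\mathcal F_x/\mathfrak m_x\mathcal F_x$ is induced by a global map $E\to\mathcal F$. Since $E_x$ contains every irreducible representation of $\Gamma_x$, the images of these maps span the target. Nakayama's lemma completes the proof.
\end{proof}

\section{Orbifold Brauer Groups}\label{S:Br}

Ineffective isotropy arises naturally from torsion classes in $H^2(\G,\OO^*)$. Such a class $\alpha$, with $r\alpha=0$, lifts to $H^2(\G,\mu_r)$ by the Kummer sequence. After replacing $\G$ by a Morita equivalent groupoid, the lift is represented by a central extension
\[
\mu_r\longrightarrow\widetilde\G\longrightarrow\G .
\]
Here $\widetilde\G$ is again a complex orbifold groupoid, with the same orbit space. An \emph{$\alpha$-twisted bundle} is a vector bundle on $\widetilde\G$ on which $\mu_r$ acts by its standard character. The endomorphisms of a holomorphic twisted bundle of rank $d>0$ form an Azumaya algebra on $\G$ of degree $d$ and class $\alpha$.

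\begin{thm}
Let $\G$ be a Stein orbifold groupoid and let $\alpha\in H^2(\G,\OO^*)$ be a torsion class.
\begin{enumerate}
\item A holomorphic $\alpha$-twisted bundle of rank $d$ exists if and only if a continuous one does.
\item If $\G$ has bounded isotropy, then $\alpha$ is the class of a holomorphic Azumaya algebra.
\end{enumerate}
\end{thm}

\begin{proof}
The groupoid $\widetilde\G$ is Stein, so (1) follows from Theorem \ref{T:oka}(1). In case (2) it also has bounded isotropy, and Corollary \ref{C:rep} gives it a regular holomorphic bundle, of rank $N$ say. Each fibre restricts to a multiple of the regular representation of $\mu_r$. The summand on which $\mu_r$ acts by the standard character is thus a twisted bundle of rank $N/r>0$.
\end{proof}

\section{Proofs I: Frame Spaces}\label{S:frames}

This section treats groupoids which already have a faithful holomorphic bundle. It does not use Theorem \ref{T:oka}.

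\begin{proof}[Proof of Proposition \ref{P:frames}]
Let $F\to G_0$ be the frame bundle of $E$. The groupoid $\G$ acts properly on $F$, and the action is free because $E$ is faithful. So $M=F/\G$ is a complex space and $F\to M$ is locally biholomorphic. In particular, $M$ is a manifold when $G_0$ is. The actions of $\G$ and $\GL_N(\C)$ on $F$ commute, and they are principal over $M$ and $G_0$ respectively. This gives the Morita equivalence.

It remains to show that $M$ is holomorphically separable and holomorphically convex. Put
\[
W=\Hom(\C^N,E)\oplus(\det E)^\vee .
\]
Send a frame $\varphi$ to $(\varphi,\ell)$, where $\ell(\varphi e_1\wedge\dots\wedge\varphi e_N)=1$. This embeds $F$ equivariantly as a closed subspace of the total space of $W$. Every global section of $\pi_*\Sym^dW^\vee$ therefore defines a holomorphic function on $M$. By \eqref{eq:A}, every homogeneous $\Gamma_x$-invariant polynomial on $W_x$ is the value at $x$ of such a section.

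Points of $M$ over different points of $X$ are separated by functions on $X$. Distinct points over $\pi(x)$ correspond to distinct $\Gamma_x$-orbits in $W_x$, and these are separated by a homogeneous invariant polynomial. Hence $M$ is holomorphically separable.

Now let $(m_i)$ be a sequence in $M$ with no convergent subsequence. We must find a holomorphic function which is unbounded on it. If its image in $X$ is not relatively compact, a function on $X$ will do. Otherwise we may pass to a subsequence and represent $m_i$ by a frame $w_i\in W_{x_i}$, with $x_i\to x$ in $G_0$. Since $F$ is closed in $W$, we have $\|w_i\|\to\infty$ in a local trivialization.

Let $d=|\Gamma_x|$. For each nonzero $w\in W_x$ there is a linear form $\lambda$ which vanishes nowhere on the orbit of $w$. The invariant polynomial $\prod_{\gamma\in\Gamma_x}\lambda\circ\gamma$ then has degree $d$ and is nonzero at $w$. By compactness of the unit sphere, finitely many such polynomials have no common zero except $0$. Extend them to global sections $s_1,\dots,s_k$ of $\pi_*\Sym^dW^\vee$. By continuity there is $c>0$ such that
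\[
\max_j|s_j(w)|\geq c\|w\|^d
\]
in all fibres near $x$. Thus some $s_j$ is unbounded on $(m_i)$.
\end{proof}

We can now transfer the equivariant Oka principle to these groupoids.

\begin{prop}\label{P:iso}
Let $\G$ be a Stein orbifold groupoid with a faithful holomorphic vector bundle, and let $P$ and $P'$ be holomorphic principal $L$-bundles on $\G$.
\begin{enumerate}
\item Every continuous isomorphism $P\to P'$ is homotopic to a holomorphic one.
\item Homotopic holomorphic isomorphisms are homotopic through holomorphic isomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be the frame space. By Proposition \ref{P:frames}, we may regard $P$ and $P'$ as $\GL_N(\C)$-equivariant bundles on the Stein space $M$. Isomorphisms on $\G$ become $\GL_N(\C)$-equivariant isomorphisms on $M$.

A $U(N)$-equivariant holomorphic isomorphism $h$ is automatically $\GL_N(\C)$-equivariant. Indeed, for $p\in P$, the holomorphic maps $g\mapsto h(gp)$ and $g\mapsto gh(p)$ agree on the real form $U(N)$ of the connected group $\GL_N(\C)$. Part (2) now follows from Theorem \ref{T:KLS} with $K=U(N)$.

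For (1), let $c$ be a continuous isomorphism on $\G$. Theorem \ref{T:KLS} gives a homotopy $b_t$ of $U(N)$-equivariant isomorphisms on $M$ from $c$ to a holomorphic $h$. The intermediate $b_t$ need not descend to $\G$, so we modify them. Choose an invariant Hermitian metric on the faithful bundle, and let $M_u\subset M$ be the subspace of unitary frames. Then
\[
M\cong \GL_N(\C)\times_{U(N)}M_u .
\]
The restriction of $b_t$ to $M_u$ therefore has a unique $\GL_N(\C)$-equivariant continuous extension $c_t$, which depends continuously on $t$. Since $c$ and $h$ are $\GL_N(\C)$-equivariant, we have $c_0=c$ and $c_1=h$.
\end{proof}

\section{Proofs II: Proof of Theorem \ref{T:oka}(1)}\label{S:main}

Fix a Stein orbifold groupoid $\G$ and, by Theorem \ref{T:Na}, a proper injective holomorphic map $f\colon X\to\C^m=\R^{2m}$. For open $\Omega\subset\C^m$, let $\G_\Omega$ be the restriction of $\G$ over $X_\Omega=f^{-1}(\Omega)$. If $\Omega$ is convex, then $\G_\Omega$ is Stein. If $\Omega$ is bounded, then $X_\Omega$ is covered by finitely many charts, so $\G_\Omega$ has bounded isotropy.

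A \emph{box} is a product of $2m$ compact intervals, some of which may be points. Its \emph{dimension} is the number of intervals which are not points. An \emph{open box} is a product of $2m$ bounded open intervals. Something exists \emph{near} a box $K$ if it exists on $\G_\Omega$ for some open $\Omega\supset K$.

\begin{defn}
A box $K$ is \emph{good} if, for every complex Lie group $L$, every continuous principal $L$-bundle defined near $K$ has a holomorphic structure near $K$.
\end{defn}

We will show that all boxes are good. The case of a point is the familiar local linearization of equivariant bundles.

\begin{lem}\label{L:point}
Every box of dimension zero is good.
\end{lem}

\begin{proof}
Let the box be $\{z\}$. Since $f$ is proper, there is nothing to prove if $z\notin f(X)$. Otherwise $z=f(\pi(x))$ for a unique orbit $\pi(x)$, and the sets $X_\Omega$ with $z\in\Omega$ form a basis of neighbourhoods of this orbit. So we need only treat a $\Gamma$-equivariant bundle $P$ on a small chart $V$ centred at $x$, where $\Gamma=\Gamma_x$.

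Choose $p_0\in P_x$ and define a homomorphism $\rho\colon\Gamma\to L$ by $\gamma p_0=p_0\rho(\gamma)$. The action $\gamma*p=\gamma p\rho(\gamma)^{-1}$ fixes $p_0$. Choose a continuous local section $s$ through $p_0$, and put $s_\gamma(v)=\gamma*s(\gamma^{-1}v)$. For $p$ and $p'$ in one fibre, let $p\backslash p'\in L$ be defined by $p'=p\,(p\backslash p')$. Consider the equation
\begin{equation}\label{eq:centre}
\sum_{\gamma\in\Gamma}\log\bigl(p\backslash s_\gamma(v)\bigr)=0,\qquad p\in P_v .
\end{equation}
Write $p=s(v)\ell$. At $v=x$ and $\ell=1$, the left side vanishes and its derivative in $\ell$ is $-|\Gamma|$ times the identity. By the implicit function theorem with parameters, for $v$ near $x$ there is a unique solution $\sigma(v)$ near $p_0$, and it is continuous in $v$.

For $\delta\in\Gamma$ we have
\[
\delta*s_\gamma(v)=s_{\delta\gamma}(\delta v),\qquad
(\delta*p)\backslash(\delta*p')=\rho(\delta)\,(p\backslash p')\,\rho(\delta)^{-1}.
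\]
Hence $\delta*\sigma(v)$ solves \eqref{eq:centre} at $\delta v$. Uniqueness gives $\delta\sigma(v)=\sigma(\delta v)\rho(\delta)$. After shrinking $V$, the section $\sigma$ identifies $P$ with $V\times L$, on which $\delta$ acts by $(v,\ell)\mapsto(\delta v,\rho(\delta)\ell)$. This bundle is holomorphic.
\end{proof}

The next lemma is the step which removes the circularity described in the introduction.

\begin{lem}\label{L:boot}
If $K$ is good, then for every sufficiently small open box $\Omega\supset K$ the groupoid $\G_\Omega$ is Stein and has a faithful holomorphic vector bundle. In particular, Proposition \ref{P:iso} applies to $\G_\Omega$.
\end{lem}

\begin{proof}
Over any open box containing $K$ the isotropy is bounded, so Theorem \ref{T:Pa} provides a faithful continuous bundle there. Since $K$ is good, this bundle has a holomorphic structure near $K$. Restrict it to $\G_\Omega$.
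\end{proof}

\begin{lem}\label{L:glue}
Suppose that a box $K$ is cut into boxes $K'$ and $K''$ by a hyperplane parallel to a coordinate hyperplane, and that $K'\cap K''$ is good. Let $P$ be a continuous principal bundle defined near $K$. If $P$ has holomorphic structures near $K'$ and near $K''$, then it has one near $K$.
\end{lem}

\begin{proof}
Translate and reorder the real coordinates so that
\[
K'=K_0\times[a,0],\qquad K''=K_0\times[0,b],
\]
and call the last coordinate $u$. Let $\Omega_0$ be the open box obtained by enlarging each interval of $K_0$ by $\varepsilon$ at both ends. Put
\[
\Omega'=\Omega_0\times(a-\varepsilon,\varepsilon),\qquad
\Omega''=\Omega_0\times(-\varepsilon,b+\varepsilon).
\]
For small $\varepsilon>0$ we have holomorphic structures $\varphi'\colon Q'\to P$ over $\Omega'$ and $\varphi''\colon Q''\to P$ over $\Omega''$, and Lemma \ref{L:boot} applies to $\Omega'\cap\Omega''$. Over this intersection there is thus a homotopy $c_t\colon Q'\to Q''$ from $c_0=(\varphi'')^{-1}\varphi'$ to a holomorphic isomorphism $c_1$.

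Glue $Q'$ to $Q''$ by $c_1$, obtaining a holomorphic bundle $Q$ over $\Omega'\cup\Omega''$. Choose a continuous function $\chi\colon\R\to[0,1]$ which equals $0$ for $u\leq-\varepsilon/2$ and $1$ for $u\geq\varepsilon/2$. Define $Q\to P$ to be
\[
\begin{array}{ll}
\varphi' & \text{on $Q'$, where } u<-\varepsilon/2,\\
\varphi''\circ c_{\chi(u)} & \text{on $Q'$, where } |u|<\varepsilon,\\
\varphi'' & \text{on $Q''$, where } u>\varepsilon/2 .
\end{array}
\]
The three definitions agree on overlaps. As $u$ is a function on the orbit space, the result is a continuous isomorphism of bundles on $\G_{\Omega'\cup\Omega''}$.
\end{proof}

\begin{prop}\label{P:good}
Every box is good.
\end{prop}

\begin{proof}
We use induction on the dimension, starting from Lemma \ref{L:point}. Let $K$ have dimension $e\geq1$, and suppose that some bundle $P$ defined near $K$ has no holomorphic structure near $K$. Bisect a longest side of $K$. The common face of the two halves has dimension $e-1$, so it is good. By Lemma \ref{L:glue}, there is a half near which $P$ has no holomorphic structure.

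Repeating this, we obtain nested boxes of dimension $e$ with the same property, shrinking to a point $z$. By Lemma \ref{L:point}, the bundle $P$ has a holomorphic structure over a neighbourhood of $z$. This neighbourhood contains all but finitely many of the boxes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:oka}(1)]
Let $P$ be a continuous bundle on $\G$, and put $K_j=[-j,j]^{2m}$. By Proposition \ref{P:good}, there is a holomorphic structure $\varphi_j\colon Q_j\to P$ near each $K_j$. We adjust these successively to make them compatible.

Suppose that $\varphi_j$ has been fixed. Over a small open box $\Omega\supset K_j$, Lemma \ref{L:boot} gives a homotopy $c_t\colon Q_j\to Q_{j+1}$ from $c_0=\varphi_{j+1}^{-1}\varphi_j$ to a holomorphic isomorphism $c_1$. Choose a continuous function $\tau\colon\C^m\to[0,1]$ which is $0$ on $K_j$ and $1$ outside a compact subset of $\Omega$. Over $\Omega$, replace $\varphi_{j+1}$ by
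\[
\varphi_{j+1}\circ c_{\tau}\circ c_1^{-1},
\]
and leave it unchanged elsewhere. The new map is again a continuous isomorphism, and it satisfies $\varphi_{j+1}c_1=\varphi_j$ over $K_j$.

Now restrict each $Q_j$ to the interior of $K_j$ and glue these bundles along the holomorphic isomorphisms just constructed. We obtain a holomorphic bundle $Q$ on $\G$, and the maps $\varphi_j$ combine to a continuous isomorphism $Q\to P$.
\end{proof}

\section{Proofs III: Proofs of Additional Results}\label{S:more}

If $\G$ has a faithful bundle, then Theorem \ref{T:oka}(2) follows from part (1) and Proposition \ref{P:iso}. In general we have faithful bundles only near boxes, and we need an approximation lemma to pass to the limit. We keep the notation of Section \ref{S:main}. Approximation \emph{over $K$} means uniform approximation on compact subsets of $G_0$ lying over $K$.

\begin{lem}\label{L:runge}
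Let $P$ be a holomorphic principal $L$-bundle on $\G$. Let $a$ be a holomorphic automorphism of $P$ near a box $K$, homotopic there to the identity. Then $a$ can be approximated over $K$ by holomorphic automorphisms which are defined on all of $\G$ and homotopic to the identity.
\end{lem}

\begin{proof}
By Proposition \ref{P:good}, Lemma \ref{L:boot} and Proposition \ref{P:iso}(2), there is a path $a_t$ of holomorphic automorphisms from the identity to $a$, over an open box $\Omega\supset K$. Choose an open box $\Omega'\supset K$ with closure in $\Omega$.

The set $f^{-1}(\overline{\Omega'})$ is compact. For a fine enough subdivision $0=t_0<\dots<t_k=1$, the automorphisms $a_{t_{i-1}}^{-1}a_{t_i}$ are therefore close to the identity over $\Omega'$. Their logarithms are holomorphic sections $\xi_i$ of the adjoint bundle $\ad P$. These sections are invariant, since the exponential map commutes with conjugation. Over $\Omega'$ we then have
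\[
a=\exp\xi_1\cdots\exp\xi_k .
\]

By Theorem A, finitely many global sections $\sigma_l$ generate $\pi_*\ad P$ over $X_{\Omega'}$. By Theorem B on $X_{\Omega'}$, we can write $\xi_i=\sum_l g_{il}\sigma_l$ with $g_{il}$ holomorphic on $X_{\Omega'}$. Since $K$ is convex, the compact set $f^{-1}(K)$ is $\OO(X)$-convex. The Oka--Weil theorem approximates each $g_{il}$ on this set by a global function $\tilde g_{il}$. Put $\tilde\xi_i=\sum_l\tilde g_{il}\sigma_l$. Then $\exp\tilde\xi_1\cdots\exp\tilde\xi_k$ approximates $a$, and scaling the $\tilde\xi_i$ to zero joins it to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:oka}(2)]
Let $c\colon P\to P'$ be a continuous isomorphism of holomorphic bundles. Near each $K_j$ it is homotopic to a holomorphic isomorphism $h_j$, by Proposition \ref{P:good} and Lemma \ref{L:boot}.

Cover $G_0$ by countably many relatively compact open sets $V_i$, such that $P$ and $P'$ are holomorphically trivial in a neighbourhood of each $\overline{V_i}$. Fix these trivializations, so that isomorphisms over $\overline{V_i}$ become maps to $L$. Fix also a complete metric on $L$.

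Suppose that $h_j$ has been chosen. The automorphism $h_{j+1}^{-1}h_j$ is homotopic to the identity near $K_j$. By Lemma \ref{L:runge}, we may compose $h_{j+1}$ with a global holomorphic automorphism of $P$ so that it becomes $2^{-j}$-close to $h_j$ on every $\overline{V_i}$ with $i\leq j$ that lies over $K_j$. The new $h_{j+1}$ is still homotopic to $c$ near $K_{j+1}$, so the induction continues.

Each $\overline{V_i}$ lies over $K_j$ for all large $j$. Hence the $h_j$ converge locally uniformly on $G_0$. The limit is holomorphic and commutes with $L$ and $\G$, so it is an isomorphism $P\to P'$.
\end{proof}

We finish with the statement about maps.

\begin{proof}[Proof of Proposition \ref{P:maps}]
After replacing $\G$ by a Morita equivalent complex orbifold groupoid, we may assume that the map is a homomorphism $\psi\colon\G\to\G'$. The bundle $E\oplus\psi^*E'$ is faithful, so its frame space is Stein by Proposition \ref{P:frames}. Let $Z$ be the subspace of frames whose first $N$ vectors lie in $E$ and whose last $N'$ vectors lie in $\psi^*E'$. This is a closed analytic subspace, so it is Stein.

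A point of $Z$ is the orbit of a pair of frames, one of $E_x$ and one of $E'_{\psi(x)}$. The two frames define equivariant holomorphic maps $Z\to M$ and $Z\to M'$. The first is a principal $\GL_{N'}(\C)$-bundle, and so it induces an essential equivalence of translation groupoids. Under the Morita equivalences given by frames, the second map corresponds to $\psi$.
\end{proof}

\end{document}
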